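# Exponential domination in Fréchet–Urysohn spaces, and a Lindelöf space with a small diagonal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that every subset of $X$ of size at most $\mathfrak c$ lies in the closure of a countable set. Gruenhage, Tkachuk and Wilson asked whether $X$ must be separable if it is Fréchet–Urysohn. Juhász, Soukup and Szentmiklóssy forced a counterexample, and asked whether one exists in ZFC and whether one can have size greater than $2^{\mathfrak c}$. We answer both questions. There is no regular counterexample in the Cohen model and, relative to a weakly compact cardinal, there may be no Hausdorff one. On the other hand, CH yields counterexamples of the form $C_p(Y)$, and under $V=L$ they can be arbitrarily large. The same construction gives, in ZFC, a regular Lindelöf space with a small diagonal but no $G_\delta$-diagonal.

## 1. Introduction

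Call a space $X$ **$\kappa$-dominated** if every subset of size at most $\kappa$ lies in the closure of a countable subset of $X$. In the language of [JSS], $(\kappa,\omega)$ is a dominating pair for $X$. The case $\kappa=\mathfrak c$ is the *exponential $\omega$-domination* of [GTW]. The central question of both papers is when this property implies separability.

### Previous results

A regular $\mathfrak c^+$-dominated space is separable [GTW]. A $\mathfrak c$-dominated space is separable in each of the following cases:

- it is compact Hausdorff [GTW];
- it is regular, Lindelöf and countably tight [JSS, Corollary 2.5];
- it is $C_p(Y)$ for a Lindelöf, countably tight Tychonoff space $Y$ [Tk].

Problem 4.6 of [GTW] asks whether a $\mathfrak c$-dominated Fréchet–Urysohn space is separable. The strongest result I know of is [JSS, Theorem 4.9]: a zero-dimensional counterexample of size $\omega_2$ can be forced together with CH. That paper ends with two problems.

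**(P1)** Is there a ZFC example of a non-separable, $\mathfrak c$-dominated Fréchet–Urysohn space that is $T_2$ or $T_3$?

**(P2)** Is it consistent that there is such a space of cardinality greater than $2^{\mathfrak c}$?

### New results

**Theorem A.** *Assume $\mathfrak b=\omega_1$. Let $\kappa\ge\omega_2$ be a cardinal with $\operatorname{cf}\kappa\ne\omega_1$. Suppose that $\kappa<\aleph_{\omega_1}$ or that $0^\#$ does not exist. Then there is a zero-dimensional Hausdorff space $Y$ such that $C_p(Y)$ is Fréchet–Urysohn, is $\omega_1$-dominated, and has density $\kappa$.*

So CH alone gives a counterexample to the problem of [GTW], and it is a locally convex vector space. Under GCH, taking $\kappa=\omega_3$ answers (P2) positively. Under $V=L$ there is no bound on the size of the examples.

**Theorem B.**

1. *After adding at least $\omega_2$ Cohen reals to a model of CH, every regular, sequential, $\omega_2$-dominated space is separable.*
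2. *If a weakly compact cardinal is consistent, then it is consistent that every Hausdorff, sequential, $\mathfrak c$-dominated space is separable.*

Thus (P1) has a negative answer for $T_3$ spaces and, relative to a weakly compact cardinal, for $T_2$ spaces. For regular spaces, the problem of [GTW] is independent of ZFC. We also find exactly how much domination ZFC provides.

**Corollary.** *In ZFC there is a non-separable Tychonoff Fréchet–Urysohn space that is $\omega_1$-dominated. It is consistent that no such space is $\omega_2$-dominated.*

A space $X$ has a **small diagonal** if every uncountable subset of $X^2\setminus\Delta$ has an uncountable subset whose closure misses the diagonal $\Delta$. The notion is due to Hušek. The question whether a Lindelöf space with a small diagonal must have a $G_\delta$-diagonal goes back to Zhou [Z], who gave a non-regular counterexample under MA+¬CH. Gruenhage [G] gave regular counterexamples in a model of ¬CH and in some models of CH. I know of no earlier example in ZFC.

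**Theorem C.** *In ZFC there is a zero-dimensional Hausdorff Lindelöf space that has a small diagonal but no $G_\delta$-diagonal.*

Finally, we show that the analogue of Problem 4.6 for Lindelöf spaces is also independent, relative to a large cardinal.

**Theorem D.**

1. *If $\square(\mathfrak c^+)$ holds, there is a non-separable, $\sigma$-compact, $\mathfrak c$-dominated Hausdorff topological group.*
2. *If a huge cardinal is consistent, then it is consistent that every regular Lindelöf $\mathfrak c$-dominated space is separable.*

Section 6 settles the two other questions left open in [JSS]. Problems of [GTW] and [BT] are quoted as they are stated in [JSS].

### Sources of the methods

Section 2 adapts, one cardinal higher, the method used by Juhász, Nagy and Weiss [JNW] to construct splendid spaces. Section 3 replaces points by sets of reals, in the spirit of Fedorchuk's resolutions and of the Lindelöf spaces of Dow [D] and Usuba [U]. It uses Michael's Bernstein set argument [M] and the tower method for $\gamma$-sets [GM, OT]. Section 4 builds on Kunen's isomorphism-of-names argument [K].

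## 2. Skeletons

A *$P$-space* is a space whose $G_\delta$-sets are open. Lindelöf subspaces of a Hausdorff $P$-space are closed, and Hausdorff Lindelöf $P$-spaces are zero-dimensional.

A **skeleton** is a Hausdorff space covered by open subspaces, each of which is a scattered Lindelöf $P$-space of size at most $\omega_1$. A skeleton is itself a scattered $P$-space. A **cell** is an open Lindelöf subset, possibly empty. Cells are clopen, have size at most $\omega_1$, and form a base. Countable unions of cells and clopen subsets of cells are cells.

An **extension** of a skeleton $L$ is a skeleton containing $L$ as an open subspace. Cells of $L$ remain cells in every extension. The union of a chain of extensions, with each member open, is a skeleton.

A skeleton is **bounded** if every subset of size at most $\omega_1$ lies in a cell. It is **fair** if every such subset has closure of size at most $\omega_1$. Bounded skeletons are fair, and so are open subspaces of fair skeletons. We use two further facts.

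**(F1)** A skeleton that is the union of at most $\omega_1$ fair open subspaces is fair.

Indeed, for open $U$, the set $\overline A\cap U$ is the closure of $A\cap U$ in $U$.

**(F2)** The union of an increasing well-ordered chain of bounded open subspaces is fair. It is bounded if the length of the chain has cofinality different from $\omega_1$.

For countable cofinality, use that countable unions of cells are cells. For cofinality greater than $\omega_1$, any set of size $\omega_1$ lies in one member of the chain. For cofinality $\omega_1$, use (F1).

The ordinal $\omega_2$, with the topology generated by the $G_\delta$-sets of its order topology, is a bounded skeleton. It suffices for Theorem C and for the case $\kappa=\omega_2$ of Theorem A. We now construct bounded skeletons of larger sizes.

Call a cardinal $\lambda$ **critical** if $\lambda>\operatorname{cf}\lambda=\omega_1$. For uncountable $\mu$, put $\mu^*=\mu^+$ if $\mu$ is critical, and $\mu^*=\mu$ otherwise. Consider the hypothesis

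$$(H_\kappa)\qquad \square_\lambda\text{ holds and }\operatorname{cf}([\lambda]^{\omega_1},\subseteq)=\lambda^+\text{ for every critical }\lambda\le\kappa .$$

It is vacuous for $\kappa<\aleph_{\omega_1}$. By Jensen's covering theorem, it holds for all $\kappa$ if $0^\#$ does not exist.

**Lemma 2.1.** *Let $\mu$ be uncountable and assume $(H_\mu)$. Let $A$ be a subset of a fair skeleton with $|A|\le\mu$. Then $|\overline A|\le\mu^*$. If $\mu$ is not critical, then $A$ lies in a clopen set of size at most $\mu$.*

*Proof.* Every point has a neighbourhood of size at most $\omega_1$, so
$$\overline A=\bigcup\{\overline B:B\in[A]^{\le\omega_1}\}.\tag{1}$$
We prove the first assertion by induction on $\mu$. For $\mu=\omega_1$ it is fairness. For critical $\mu$ it follows from (1) and $(H_\mu)$.

Otherwise $\operatorname{cf}\mu\ne\omega_1$. Write $A$ as an increasing union of sets $A_\alpha$, $\alpha<\mu$, each of size less than $\mu$. Then $\overline A=\bigcup_\alpha\overline{A_\alpha}$. This follows from the $P$-space property if $\operatorname{cf}\mu=\omega$, and from (1) if $\operatorname{cf}\mu>\omega_1$. By induction each $\overline{A_\alpha}$ has size at most $\mu$.

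For the second assertion, alternately take closures and open supersets of size at most $\mu$, for $\omega$ steps. The union is open, and it is closed because it is an $F_\sigma$-set. ∎

**Proposition 2.2.** *Let $\kappa$ be uncountable and not critical, and assume $(H_\kappa)$. Then every fair skeleton $L$ of size at most $\kappa$ has a bounded extension of size at most $\kappa$. In particular, there is a bounded skeleton of size $\kappa$.*

*Proof.* The last assertion follows by taking $L$ discrete of size $\kappa$. We prove the first by induction on $\kappa$, assuming $L\neq\emptyset$.

If $\kappa=\omega_1$, add one point whose basic neighbourhoods are the complements of cells. The result is a Lindelöf skeleton, so it is bounded.

Let $\kappa>\omega_1$. The induction hypothesis gives the following step.

**(E)** *Let $Z$ be a fair skeleton, let $\mu<\kappa$ be uncountable and not critical, and let $B\in[Z]^{\le\mu}$. Then $Z$ has an extension $Z\cup G$ in which $G$ is open and bounded, $B\subseteq G$, and $|G|\le\mu$.*

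To see this, use Lemma 2.1 to find a clopen $H\supseteq B$ of size at most $\mu$. Let $G$ be a bounded extension of $H$ of size at most $\mu$, and form the topological sum $(Z\setminus H)\oplus G$.

*Case 1: $\kappa$ is not the successor of a critical cardinal.* Then $\mu_\alpha=(|\alpha|+\omega_1)^*<\kappa$ for all $\alpha<\kappa$. Write $L=\{x_\alpha:\alpha<\kappa\}$. We build a chain of extensions $L\cup G_\alpha$, where the $G_\alpha$ are increasing, open and bounded, and $|G_\alpha|\le\mu_\alpha$.

At stage $\alpha$, the space $L\cup\bigcup_{\beta<\alpha}G_\beta$ is fair by (F1) and (F2). Apply (E) to $B=\{x_\alpha\}\cup\bigcup_{\beta<\alpha}G_\beta$ to obtain $G_\alpha$. Since $\operatorname{cf}\kappa\ne\omega_1$, the extension $\bigcup_{\alpha<\kappa}G_\alpha$ is bounded by (F2).

*Case 2: $\kappa=\lambda^+$ with $\lambda$ critical.* Since $\lambda$ is singular, $\square_\lambda$ gives clubs $C_\xi\subseteq\xi$, for limit $\xi<\kappa$, such that $|C_\xi|<\lambda$ and $C_\eta=C_\xi\cap\eta$ for $\eta\in C'_\xi$. Here $C'_\xi$ is the set of limit points of $C_\xi$ below $\xi$. Put $C_\xi=\emptyset$ for non-limit $\xi$. Fix uncountable cardinals $\lambda_i$, $i<\omega_1$, increasing to $\lambda$, and put
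$$\mu_{\xi,i}=(\lambda_i+|C_\xi|)^+<\lambda .$$

All new points will be taken from a fixed set $\Omega\supseteq L$ with $|\Omega\setminus L|=\kappa$. By $(H_\kappa)$ we have $\operatorname{cf}([\kappa]^{\omega_1},\subseteq)=\kappa$. So we can fix sets $S_\xi\in[\Omega]^{\le\omega_1}$, $\xi<\kappa$, such that every member of $[\Omega]^{\le\omega_1}$ is contained in $S_\xi$ for cofinally many $\xi$.

By recursion on $(\xi,i)\in\kappa\times\omega_1$, ordered lexicographically, we use (E) to add bounded open sets $G_{\xi,i}$ of size at most $\mu_{\xi,i}$. At the start of round $\xi$, the set
$$W_\xi=\bigcup\{G_{\eta,i}:\eta<\xi,\ i<\omega_1\}$$
has size at most $\lambda$. Write $W_\xi=\bigcup_{i<\omega_1}A_{\xi,i}$ with $|A_{\xi,i}|\le\lambda_i$. We require
$$G_{\xi,i}\supseteq A_{\xi,i}\ \cup\ \bigl(S_\xi\cap(L\cup W_\xi)\bigr)\ \cup\bigcup_{\eta\in C'_\xi}G_{\eta,i}.\tag{2}$$
The right side has size at most $\mu_{\xi,i}$.

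To apply (E), we need the current space $L\cup W_\xi\cup\bigcup_{j<i}G_{\xi,j}$ to be fair. By (F1) it is enough that $W_\xi$ is fair. For $\eta<\xi$, (2) gives $W_{\eta+1}=\bigcup_iG_{\eta,i}$, which is fair. So (F1) suffices if $\operatorname{cf}\xi\le\omega_1$. If $\operatorname{cf}\xi>\omega_1$, then
$$W_\xi=\bigcup_{i<\omega_1}\ \bigcup_{\eta\in C'_\xi}G_{\eta,i}.$$
Each inner union is increasing, by (2) and the coherence of the $C_\xi$. Hence $W_\xi$ is fair by (F2) and (F1).

Finally, any subset of $L\cup W_\kappa$ of size at most $\omega_1$ lies in some $S_\xi\cap(L\cup W_\xi)$. It therefore lies in $G_{\xi,0}$, and so in a cell. ∎

## 3. Proofs of Theorems A and C

### The construction

Let $\mathbf C$ be the Cantor set. The construction takes as input:

- a skeleton $L$;
- a non-empty set $F\subseteq\mathbf C$;
- pairwise disjoint copies $P_i\subseteq\mathbf C\setminus F$ of the Cantor set, for $i<\omega_1$.

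"Rank" means Cantor–Bendixson rank in $L$. For each $z\in L$, fix a cell $K_z\ni z$ all of whose other points have smaller rank than $z$. The set $K_z\setminus\{z\}$ is a union of $\omega_1$ cells. Subtracting from each the union of its predecessors gives a partition
$$K_z\setminus\{z\}=\bigsqcup_{i<\omega_1}B_{z,i}$$
into cells, some possibly empty. Since $K_z$ is Lindelöf, the cells
$$V_{z,j}=\{z\}\cup\bigcup_{i\ge j}B_{z,i}\qquad(j<\omega_1)$$
form a neighbourhood base at $z$.

For each cell $K$, fix a countable set $c(K)\subseteq K$ and a partition of $K$ into cells $K^w\subseteq K_w$, $w\in c(K)$.

Suppose that injections $h_w:K_w\times F\to\mathbf C$ are given for $w\in c(K)$, and let $P$ be a copy of the Cantor set. Choose embeddings $e_w:\mathbf C\to P$ with pairwise disjoint ranges. The map that equals $e_w\circ h_w$ on $K^w\times F$ is an injection $K\times F\to P$. We call it a **gluing**.

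By recursion on rank, define injections $h_z:K_z\times F\to\mathbf C$ as follows. Put $h_z(z,s)=s$. On $B_{z,i}\times F$, let $h_z$ be a gluing into $P_i$.

Let $Y=(L\times F)\cup\{\infty\}$. Give $Y$ the topology generated by the sets
$$K\times F,\qquad Y\setminus(K\times F),\qquad h_z^{-1}[O],$$
where $K$ is a cell, $z\in L$, and $O\subseteq\mathbf C$ is clopen. These sets are clopen and separate points, so $Y$ is zero-dimensional and Hausdorff. The sets $Y\setminus(K\times F)$ form a neighbourhood base at $\infty$.

All the maps $h_z$, and hence all gluings, are continuous. So for every cell $K$ there is a continuous map
$$g_K:Y\to\mathbf C\oplus\{*\}\tag{3}$$
that maps $K\times F$ injectively into $\mathbf C$ and sends all other points to $*$.

**Lemma 3.1.** *The sets $N(z,j,O)=(V_{z,j}\times F)\cap h_z^{-1}[O]$, where $j<\omega_1$ and $O$ is a clopen neighbourhood of $s$, form a neighbourhood base at $(z,s)$.*

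*Proof.* We claim that if $z\in K_w$, then there are $j<\omega_1$ and an embedding $e:\mathbf C\to\mathbf C$ such that $V_{z,j}\subseteq K_w$ and $h_w=e\circ h_z$ on $V_{z,j}\times F$.

Argue by induction on the rank of $w$. The case $w=z$ is trivial. Otherwise $z\in B^v$ for some $B=B_{w,i}$ and $v\in c(B)$. On $B^v\times F$ we have $h_w=e_v\circ h_v$, and $v$ has smaller rank than $w$. Apply the induction hypothesis to $v$, and increase $j$ so that $V_{z,j}\subseteq B^v$.

It follows that every generating set containing $(z,s)$ contains some $N(z,j,O)$ with $s\in O$. ∎

**Lemma 3.2.** *Suppose that $L$ is bounded and $|L|=\kappa\ge\omega_2$. Then:*

1. *$Y$ has a small diagonal but no $G_\delta$-diagonal;*
2. *$C_p(Y)$ is $\omega_1$-dominated and has density at least $\kappa$.*

*Proof.* (1) Given $\omega_1$ pairs of distinct points, choose a cell $K$ such that all these points lie in $(K\times F)\cup\{\infty\}$. Then $g_K$ separates each pair. Fix a metric on $\mathbf C\oplus\{*\}$. For some $n$, uncountably many of the pairs have images at distance at least $1/n$. The closure of this set of pairs misses the diagonal.

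Every $G_\delta$-set containing $\infty$ contains a set $Y\setminus(K\times F)$ with $K$ a cell, and $K\ne L$. So $\{\infty\}$ is not a $G_\delta$-set, and neither is the diagonal.

(2) By the last paragraph, each $f\in C_p(Y)$ equals $f(\infty)$ outside $K_f\times F$ for some cell $K_f$. Let $A\subseteq C_p(Y)$ have size at most $\omega_1$. Choose a cell $K$ containing $K_f$ for all $f\in A$. Then every $f\in A$ is constant on every fibre of $g_K$. So $f$ can be approximated on any finite set by members of the countable set
$$\{u\circ g_K:\ u:\mathbf C\oplus\{*\}\to\mathbb Q\text{ is locally constant}\}.$$
Thus $A$ lies in the closure of this set.

If $A\subseteq C_p(Y)$ has size less than $\kappa$, then $\bigcup_{f\in A}K_f\neq L$. So some $y\ne\infty$ satisfies $f(y)=f(\infty)$ for all $f\in A$, and $A$ is not dense. ∎

It remains to choose $F$ and the $P_i$ so that $Y$ has the required covering property.

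### Proof of Theorem C

Let $L$ be a bounded skeleton of size $\omega_2$. Choose distinct points $r_i$, $i<\omega_1$, in a Bernstein subset of $\mathbf C$. Then $R=\{r_i:i<\omega_1\}$ has no uncountable compact subset. Identifying $\mathbf C$ with $\mathbf C\times\mathbf C$, put
$$P_i=\{r_i\}\times\mathbf C,\qquad F=(\mathbf C\setminus R)\times\mathbf C .$$
Any open set containing $F$ contains all but countably many $P_i$, because its complement projects onto a compact subset of $R$.

We show by induction on rank that $K_z\times F$ is Lindelöf. Note first that if this holds for all points $z$ of a cell $K$, then $K\times F=\bigcup_{w\in c(K)}K^w\times F$ is Lindelöf.

Let $\mathcal U$ be an open cover of $K_z\times F$. Since $F$ is second countable, Lemma 3.1 gives sets $N(z,j_n,O_n)$, $n<\omega$, each contained in a member of $\mathcal U$, with $F\subseteq\bigcup_nO_n$. Choose $j<\omega_1$ above all $j_n$ such that $P_i\subseteq\bigcup_nO_n$ for all $i\ge j$. Then these sets cover $V_{z,j}\times F$. The remainder $(K_z\setminus V_{z,j})\times F$ is Lindelöf by the induction hypothesis. This completes the induction.

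So the complement of every basic neighbourhood of $\infty$ is Lindelöf, and hence $Y$ is Lindelöf. Lemma 3.2(1) finishes the proof. ∎

### Proof of Theorem A

An *$\omega$-cover* of $Y$ is a family such that every finite subset of $Y$ lies in one of its members. By the theorem of Gerlits and Nagy [GN], for Tychonoff $Y$ the space $C_p(Y)$ is Fréchet–Urysohn if and only if $Y$ has the following property.

**($\gamma$)** For every open $\omega$-cover $\mathcal U$ there are $U_n\in\mathcal U$, $n<\omega$, such that each point of $Y$ lies in all but finitely many $U_n$.

By Proposition 2.2 there is a bounded skeleton $L$ of size $\kappa$. Identify $\mathbf C$ with $\mathcal P(\omega)$.

Let $\{f_i:i<\omega_1\}$ be unbounded in $(\omega^\omega,\le^*)$. Write $a(n)$ for the $n$th element of an infinite set $a\subseteq\omega$. Recursively choose infinite sets $a_i\subseteq\omega$, $i<\omega_1$, such that:

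- $a_j\subseteq^*a_i$ for $i<j$;
- $a_{i+1}\subseteq a_i$, and $a_i\setminus a_{i+1}$ is infinite;
- $a_i(n)\ge f_i(n)$ for all $n$.

These sets have the following property.

**(T)** For every $\varphi\in\omega^\omega$ there is $i$ such that $a_i\cap[k,\varphi(k))=\emptyset$ for infinitely many $k$.

Suppose that $\varphi$ is a counterexample. We may assume that it is increasing and that $\varphi(k)>k$. Put $\psi(k)=\varphi(k+1)$. For each $i$ we have $a_i(n+1)\le\psi(a_i(n))$ for all large $n$. Hence $a_i(n)\le\psi^n(n)$ for all large $n$, where $\psi^n$ is the $n$th iterate. This contradicts the unboundedness of the $f_i$.

Now put
$$F=[\omega]^{<\omega},\qquad P_i=\{a: a_i\setminus a_{i+1}\subseteq a\subseteq a_i\}.$$
Each $P_i$ is a copy of the Cantor set disjoint from $F$. If $i<j$, then every member of $P_j$, and no member of $P_i$, is almost contained in $a_{i+1}$. So the $P_i$ are pairwise disjoint.

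Let $Y$ be the resulting space. We have $d(C_p(Y))\le nw(Y)\le|Y|=\kappa$. By Lemma 3.2(2), it only remains to prove ($\gamma$).

Let $\mathcal U$ be an open $\omega$-cover of $Y$. For each finite $E\subseteq L$ and each $k<\omega$, choose $U(E,k)\in\mathcal U$ containing the finite set $(E\times\mathcal P(k))\cup\{\infty\}$. By Lemma 3.1, there are a cell $K(E,k)$, an ordinal $j(E,k)<\omega_1$ and an integer $\varphi_E(k)>k$ such that $U(E,k)$ contains:

(a) every point outside $K(E,k)\times F$;

(b) for each $z\in E$, every $y\in V_{z,j(E,k)}\times F$ with $h_z(y)\cap[k,\varphi_E(k))=\emptyset$.

Let $i(E)$ witness (T) for $\varphi_E$. Closing off in $\omega$ steps, find a countable set $Q\subseteq L$ and an ordinal $\delta<\omega_1$ such that:

- for all finite $E\subseteq Q$ and all $k$, we have $c(K(E,k))\subseteq Q$ and $i(E),\,j(E,k)<\delta$;
- for all $z\in Q$ and $i<\delta$, we have $c(B_{z,i})\subseteq Q$.

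Write $Q$ as an increasing union of finite sets $E_n$. Since $a_\delta\subseteq^*a_{i(E_n)}$, we can choose $k_n\ge n$ with
$$a_\delta\cap[k_n,\varphi_{E_n}(k_n))=\emptyset .$$
Put $U_n=U(E_n,k_n)$. Every $U_n$ contains $\infty$. Let $y=(x,s)\in L\times F$.

If $x\notin\bigcup_{z\in Q}K_z$, then $x$ lies in no $K(E_n,k_n)$. So $y\in U_n$ for all $n$, by (a).

Otherwise choose $z\in Q$ of least rank with $x\in K_z$. If $x=z$, then $y\in E_n\times\mathcal P(k_n)\subseteq U_n$ for all large $n$.

If $x\ne z$, then $x\in B_{z,i}$ for some $i$. We must have $i\ge\delta$, since otherwise $x\in K_w$ for some $w\in c(B_{z,i})\subseteq Q$ of smaller rank than $z$. So $x\in V_{z,j(E_n,k_n)}$ for all $n$, and $h_z(y)\subseteq a_i\subseteq^*a_\delta$. For all large $n$, therefore, $z\in E_n$ and $h_z(y)$ misses $[k_n,\varphi_{E_n}(k_n))$. By (b), $y\in U_n$ for all large $n$. ∎

The same proof applies to the subgroup $C_p(Y,2)$, which gives a zero-dimensional example.

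## 4. Proof of Theorem B

Filters are proper but may be principal. We say that $e:\omega\to X$ **converges to $x$ along** a filter $\mathcal F$ on $\omega$ if $e^{-1}[U]\in\mathcal F$ for every open $U\ni x$.

**Lemma 4.1.** *If $X$ is sequential, $e:\omega\to X$, and $x\in\overline{e[\omega]}$, then $e$ converges to $x$ along some Borel filter.*

*Proof.* The set of points $x$ that have such a filter contains $e[\omega]$. It is sequentially closed: if $x_k\to x$ and $\mathcal F_k$ works for $x_k$, then $\bigcup_m\bigcap_{k\ge m}\mathcal F_k$ works for $x$. Hence it is closed. ∎

Write $E^{\theta}_{\omega_1}$ for the set of ordinals below $\theta$ of cofinality $\omega_1$.

**Lemma 4.2.** *Let $V\models\mathrm{CH}$, and let $G$ be $\mathrm{Fn}(I,2)$-generic over $V$. Let $S\in V$ be a stationary subset of $E^{\omega_2}_{\omega_1}$, and let $\langle r_\delta:\delta\in S\rangle\in V[G]$ be a sequence of reals. Then there is a stationary set $\Gamma\subseteq S$ in $V$ with the following property.*

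*Let $T,T'\in V$ be uncountable subsets of $\Gamma$, let $w\in V[G]$ be a real, and let $\Phi$ be a formula. If $V[G]\models\Phi(w,r_\delta)$ for all $\delta\in T$, then $V[G]\models\Phi(w,r_\delta)$ for some $\delta\in T'$.*

*Proof.* Work in $V$. Choose nice names $\dot r_\delta$ with countable supports $J_\delta\subseteq I$.

The $J_\delta$ form a $\Delta$-system on a stationary set. To see this, identify their union with a subset of $\omega_2$. By Fodor's lemma and CH, $J_\delta\cap\delta$ has a constant value $J$ on a stationary set. Intersect this set with the club of those $\delta$ for which $J_\gamma\subseteq\delta$ whenever $\gamma\in S\cap\delta$.

By CH, the names have only $\omega_1$ isomorphism types over $J$. So we can shrink to a stationary set $\Gamma$ such that, for all $\delta,\delta'\in\Gamma$, some bijection $J_\delta\to J_{\delta'}$ fixes $J$ pointwise and carries $\dot r_\delta$ to $\dot r_{\delta'}$.

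Suppose the conclusion fails. Then there are a nice name $\dot w$ and a condition $p$ that forces $\Phi(\dot w,\dot r_\delta)$ for all $\delta\in T$ and $\neg\Phi(\dot w,\dot r_\delta)$ for all $\delta\in T'$. Choose distinct $\delta\in T$ and $\delta'\in T'$ such that $J_\delta\setminus J$ and $J_{\delta'}\setminus J$ miss both $\operatorname{dom}p$ and the countable support of $\dot w$.

Exchanging these two sets by the bijection above gives an automorphism of the forcing. It fixes $p$ and $\dot w$ and sends $\dot r_\delta$ to $\dot r_{\delta'}$. So $p$ forces $\Phi(\dot w,\dot r_{\delta'})$, a contradiction. ∎

### Proof of Theorem B(1)

Work in $V[G]$. Suppose that $X$ is regular, sequential, $\omega_2$-dominated and not separable. For $\gamma<\omega_2$, recursively choose countable sets $D_\gamma=\{d_\gamma(n):n<\omega\}$, open sets $U_\gamma$, and points $u_\gamma\in U_\gamma$ such that
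$$\bigcup_{\beta<\gamma}\bigl(D_\beta\cup\{u_\beta\}\bigr)\subseteq\overline{D_\gamma},\qquad \overline{U_\gamma}\cap\overline{D_\gamma}=\emptyset .$$
Domination provides $D_\gamma$. Regularity and non-separability provide $U_\gamma$. It follows that $D_\gamma$ meets $U_\beta$ if $\beta<\gamma$, and misses $\overline{U_\beta}$ if $\gamma\le\beta$.

Choose $e:\omega\to X$ such that $\overline{e[\omega]}$ contains every $D_\gamma$. By Lemma 4.1, $e$ converges to $d_\gamma(n)$ along a Borel filter $\mathcal G_{\gamma,n}$. Then
$$\beta<\gamma\iff\exists n\ \ e^{-1}[U_\beta]\in\mathcal G_{\gamma,n}.\tag{4}$$

Let $r_\gamma$ be a real coding $\langle\mathcal G_{\gamma,n}:n<\omega\rangle$. Take $\Gamma$ from Lemma 4.2, with $S=E^{\omega_2}_{\omega_1}$. Choose $\beta<\omega_2$ such that $T'=\Gamma\cap\beta$ is uncountable, and put $T=\Gamma\setminus(\beta+1)$.

The right side of (4) is a statement about $r_\gamma$ and the real $w=e^{-1}[U_\beta]$. It holds for all $\gamma\in T$ and for no $\gamma\in T'$. This contradicts Lemma 4.2. ∎

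### Proof of Theorem B(2)

Without regularity we cannot choose the sets $U_\gamma$. We use stationary reflection instead:

**(R)** For every stationary $S\subseteq E^{\omega_3}_{\omega_1}$ there is $\eta<\omega_3$ of cofinality $\omega_2$ such that $S\cap\eta$ is stationary in $\eta$.

If GCH holds and $\theta$ is weakly compact, then the Lévy collapse $\mathrm{Col}(\omega_2,{<}\theta)$ forces GCH and (R). This is Baumgartner's argument [Ba], one cardinal higher. By $\Pi^1_1$-indescribability, there is an inaccessible $\eta<\theta$ such that $S\cap\eta$ belongs to the extension by $\mathrm{Col}(\omega_2,{<}\eta)$ and is stationary there. In that model $\eta=\omega_3$. The remaining forcing is ${<}\omega_2$-closed and gives $\eta$ cofinality $\omega_2$. Such forcing preserves stationary subsets of $E^{\omega_3}_{\omega_1}$, because $\omega_2^{\,\omega}=\omega_2$.

So let $V\models\mathrm{GCH}+(\mathrm R)$, and let $G$ be $\mathrm{Fn}(\omega_2,2)$-generic over $V$. In $V[G]$ we have $\mathfrak c=\mathfrak c^{\omega_1}=\omega_2$. Suppose that in $V[G]$ the space $X$ is Hausdorff, sequential, $\mathfrak c$-dominated and not separable. Then $|X|>\mathfrak c$, so we can fix distinct points $x_\alpha\in X$ for $\alpha<\omega_3$.

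*Step 1: make the filters independent of $\delta$.* In $V$, choose for each $\delta\in E^{\omega_3}_{\omega_1}$ an increasing, continuous, cofinal map $\ell_\delta:\omega_1\to\delta$.

In $V[G]$, use domination and Lemma 4.1 to choose $d_\delta:\omega\to X$ and Borel filters $\mathcal F_{\delta,i}$, $i<\omega_1$, such that $d_\delta$ converges to $x_{\ell_\delta(i)}$ along $\mathcal F_{\delta,i}$. There are only $\mathfrak c^{\omega_1}=\omega_2$ sequences of Borel filters of length $\omega_1$. So for all $\delta$ in some stationary set $S_0$, we have $\mathcal F_{\delta,i}=\mathcal F_i$ for one fixed sequence $\langle\mathcal F_i:i<\omega_1\rangle$.

The set $S_0$ is the union of the $\omega_2$ ground model sets $\{\delta:p\Vdash\delta\in\dot S_0\}$, $p\in G$. So it has a stationary subset $S\in V$. In $V$, apply (R) to $S$ to obtain $\eta$, and fix a club $C\subseteq\eta$ of order type $\omega_2$. Let $S_1$ be the set of limit points of $C$ that lie in $S$.

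*Step 2: code the sequences $d_\delta$ by reals.* Since $|S_1|=\mathfrak c$, there is $e:\omega\to X$ such that $\overline{e[\omega]}$ contains $d_\delta(n)$ for all $\delta\in S_1$ and all $n$. Choose Borel filters $\mathcal G_{\delta,n}$ along which $e$ converges to $d_\delta(n)$. Let $r_\delta$ code $\langle\mathcal G_{\delta,n}:n<\omega\rangle$.

Identify $C$ with $\omega_2$ and apply Lemma 4.2. This gives a set $\Gamma\subseteq S_1$ that belongs to $V$ and is stationary in $\eta$.

*Step 3: find two different limits along the same filter.* Work in $V$, and put
$$T(i,\alpha)=\{\delta\in\Gamma:\ell_\delta(i)=\alpha\}.$$
Let $\zeta<\eta$. For $\delta\in\Gamma$ above $\zeta$, both $C\cap\delta$ and the range of $\ell_\delta$ are clubs in $\delta$. So there is $i_\delta$ with $\ell_\delta(i_\delta)\in C\setminus\zeta$. By Fodor's lemma on $C$, the pair $(i_\delta,\ell_\delta(i_\delta))$ is constant on a stationary set.

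Thus for cofinally many $\alpha<\eta$, some $T(i,\alpha)$ is uncountable. Since $\operatorname{cf}\eta=\omega_2$, there are one index $i$ and two ordinals $\alpha\ne\beta$ such that $T=T(i,\alpha)$ and $T'=T(i,\beta)$ are both uncountable.

*Step 4: separate the limits.* In $V[G]$, choose disjoint open sets $U\ni x_\alpha$ and $U'\ni x_\beta$. Consider the statement
$$\{n:\ e^{-1}[U]\in\mathcal G_{\delta,n}\}\in\mathcal F_i.\tag{5}$$
For $\delta\in T$, the set on the left contains $d_\delta^{-1}[U]\in\mathcal F_i$, so (5) holds. For $\delta\in T'$, it is disjoint from $d_\delta^{-1}[U']\in\mathcal F_i$, so (5) fails.

But (5) is a statement about $r_\delta$ and a single real $w$ coding $e^{-1}[U]$ and $\mathcal F_i$. This contradicts Lemma 4.2. ∎

### Proof of the Corollary

The second assertion follows from Theorem B(1). If $\mathfrak b=\omega_1$, the first follows from Theorem A with $\kappa=\omega_2$.

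If $\mathfrak b>\omega_1$, we use a familiar type of topology; compare [JSS2]. Take a $<^*$-increasing sequence $\langle f_\alpha:\alpha<\omega_2\rangle$ in $\omega^\omega$. Let $D_\alpha$ be the countable set of finite modifications of $f_\alpha$, and let $X=\bigcup_\alpha D_\alpha$. Give $g\in X$ the basic neighbourhoods
$$\{h\in X:\ h\ge g\text{ everywhere and }h{\restriction}n=g{\restriction}n\},\qquad n<\omega .$$
This topology refines the usual one, and the basic sets are closed in the usual one. So $X$ is first countable, zero-dimensional and Hausdorff. The closure of $D_\alpha$ is $\bigcup_{\beta\le\alpha}D_\beta$. Hence $X$ is $\omega_1$-dominated and not separable. ∎

## 5. Proof of Theorem D

**(1)** Put $\theta=\mathfrak c^+$. We use the known consequence of $\square(\theta)$ that there is a subadditive unbounded colouring (see [To] and [LR]). Specifically, there is $d:[\theta]^2\to\omega$ such that:

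- $d(\alpha,\beta)\le\max\{d(\alpha,\gamma),d(\beta,\gamma)\}$ whenever $\alpha<\beta<\gamma$;
- $d$ is unbounded on $[A]^2$ for every $A\in[\theta]^\theta$.

Let $M_n$ be the set of $x\in2^\theta$ such that $d\le n$ on all pairs from the support of $x$. Each $M_n$ is compact. Let $X$ be the subgroup of $2^\theta$ generated by $\bigcup_nM_n$. Then $X$ is $\sigma$-compact and contains all points of finite support. Every point of $X$ has bounded support. It follows that $X$ is not separable.

Any $\mathfrak c$ points of $X$ have their supports inside some $\gamma<\theta$. Put $B_n=\{\alpha<\gamma:d(\alpha,\gamma)\le n\}$. The cube of points supported in $B_n$ is contained in $M_n$, and it is separable because $|B_n|\le\mathfrak c$. The sets $B_n$ increase to $\gamma$, so the union of these cubes is dense in the cube of points supported in $\gamma$. Hence $X$ is $\mathfrak c$-dominated.

**(2)** Starting from a huge cardinal, Foreman [F] constructed a model of CH with a uniform, countably complete, $\aleph_1$-dense ideal $\mathcal I$ on $\omega_2$. Thus $\mathcal I$ is a proper $\sigma$-ideal containing all bounded sets. Moreover, there is a family $\mathcal D$ of $\omega_1$ many $\mathcal I$-positive sets such that every positive set contains a member of $\mathcal D$ modulo $\mathcal I$. We work in this model.

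Recall that $(\kappa,\omega)$ is a *pinning down pair* for $X$ if, for every family of at most $\kappa$ non-empty open sets, some countable set meets all of them. A regular space with pinning down pair $(\mathfrak c^+,\omega)$ is separable [JSS, Corollary 2.8].

Let $X$ be regular, Lindelöf and $\omega_1$-dominated, and let $W_\beta$, $\beta<\omega_2$, be non-empty open sets. It suffices to find a countable set meeting every $W_\beta$. Choose non-empty open sets $U_\beta$ with $\overline{U_\beta}\subseteq W_\beta$. For each $\gamma<\omega_2$, domination gives $d_\gamma:\omega\to X$ whose range meets $U_\beta$ for all $\beta<\gamma$.

Fix $A\in\mathcal D$ and $n<\omega$. The closed sets
$$\overline{\{d_\gamma(n):\gamma\in A\setminus N\}},\qquad N\in\mathcal I,$$
have the countable intersection property. Since $X$ is Lindelöf, they have a common point $x_{A,n}$.

Given $\beta$, the countably many sets $\{\gamma:d_\gamma(n)\in U_\beta\}$ cover a final segment of $\omega_2$. One of them is positive, so it contains some $A\in\mathcal D$ modulo $\mathcal I$. For this $A$ and $n$ we have $x_{A,n}\in\overline{U_\beta}\subseteq W_\beta$.

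There are only $\omega_1$ points $x_{A,n}$. A countable set whose closure contains all of them meets every $W_\beta$. ∎

## 6. The remaining questions of [JSS]

The other two questions left in [JSS] have short answers. The first is a conjecture stated after their Corollary 2.5. It follows from Shapirovskii's classical free sequence argument, and I claim no novelty for the method.

**Proposition 6.1.** *A regular, $\sigma$-compact, countably tight space with pinning down pair $(\omega_1,\omega)$ is separable.*

*Proof.* Write $X=\bigcup_nM_n$ with each $M_n$ compact, and suppose that $X$ is not separable. For $\alpha<\omega_1$, recursively choose increasing countable sets $D_\alpha$ and non-empty regular closed sets $R_\alpha$ with $R_\alpha\cap\overline{D_\alpha}=\emptyset$. Arrange that $D_\alpha$ meets every non-empty set of the form $M_n\cap\bigcap_{\beta\in a}R_\beta$, where $a\subseteq\alpha$ is finite.

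By pinning down, some point of some $M_n$ lies in $R_\alpha$ for all $\alpha$ in an uncountable set $A$. For $\alpha\in A$, compactness gives a point
$$x_\alpha\in M_n\cap\overline{D_\alpha}\cap\bigcap_{\beta\in A\cap\alpha}R_\beta .$$
Choose $y\in M_n$ in the closure of every tail of $\langle x_\alpha:\alpha\in A\rangle$. Then $y\in R_\beta$ for all $\beta\in A$. By countable tightness, $y\in\overline{D_\beta}$ for some $\beta\in A$. This is a contradiction. ∎

The second is Problem 4.11 of [BT]: must an $\omega$-monolithic Tychonoff space with pinning down pair $(\mathfrak c,\omega)$ be separable? In [JSS] only a Urysohn counterexample was obtained.

**Proposition 6.2.** *There is a zero-dimensional Hausdorff space of size $\mathfrak c^+$, with pinning down pair $(\mathfrak c,\omega)$, in which all subsets of size at most $\mathfrak c$ are closed and discrete. In particular, it is $\omega$-monolithic and not separable.*

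*Proof.* Let $T=\{(\delta,\alpha,m):\alpha\le\delta<\mathfrak c^+,\ m<\omega\}$, and let $T_\gamma$ consist of the triples with $\delta<\gamma$. For $\gamma<\mathfrak c^+$, choose points $x_{\gamma,n}\in2^T$, $n<\omega$, whose restrictions to $T_\gamma$ are dense in $2^{T_\gamma}$. For $\delta\ge\gamma$, let $x_{\gamma,n}(\delta,\alpha,m)=1$ exactly when $(\alpha,m)=(\gamma,n)$. Let $X$ be the set of all these points.

Any $\mathfrak c$ non-empty basic open sets depend only on coordinates in some $T_\gamma$, so $\{x_{\gamma,n}:n<\omega\}$ meets all of them.

For $\gamma\le\delta$, the coordinate $(\delta,\gamma,n)$ isolates $x_{\gamma,n}$ in $\{x_{\alpha,m}:\alpha\le\delta,\ m<\omega\}$. So every subset of $X$ of size at most $\mathfrak c$ is discrete. It remains discrete after adding any one point, so it is also closed. ∎

Two questions remain open. Is a large cardinal necessary in Theorem B(2)? Does CH alone give $\mathfrak c$-dominated regular Fréchet–Urysohn spaces of arbitrarily large size?

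## References

[Ba] J. E. Baumgartner, *A new class of order types*, Ann. Math. Logic 9 (1976).

[BT] A. Bella, V. V. Tkachuk, *Exponential density vs exponential domination*, Acta Math. Hungar. 164 (2021).

[D] A. Dow, *A new Lindelöf space with points $G_\delta$*, Comment. Math. Univ. Carolin. 56 (2015).

[F] M. Foreman, *An $\aleph_1$-dense ideal on $\aleph_2$*, Israel J. Math. 108 (1998).

[G] G. Gruenhage, *Spaces having a small diagonal*, Topology Appl. 122 (2002); arXiv:math/9910153.

[GM] F. Galvin, A. W. Miller, *$\gamma$-sets and other singular sets of real numbers*, Topology Appl. 17 (1984).

[GN] J. Gerlits, Zs. Nagy, *Some properties of $C(X)$, I*, Topology Appl. 14 (1982).

[GTW] G. Gruenhage, V. V. Tkachuk, R. G. Wilson, *Domination by small sets versus density*, Topology Appl. 282 (2020).

[JNW] I. Juhász, Zs. Nagy, W. Weiss, *On countably compact, locally countable spaces*, Period. Math. Hungar. 10 (1979).

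[JSS] I. Juhász, L. Soukup, Z. Szentmiklóssy, *Dominating and pinning down pairs for topological spaces*, arXiv:2011.10261.

[JSS2] I. Juhász, L. Soukup, Z. Szentmiklóssy, *First countable spaces without point-countable $\pi$-base*, arXiv:math/0703728.

[K] K. Kunen, *Inaccessibility properties of cardinals*, Ph.D. thesis, Stanford University, 1968.

[LR] C. Lambie-Hanson, A. Rinot, *Knaster and friends III: Subadditive colorings*, J. Symb. Log. 88 (2023).

[M] E. Michael, *The product of a normal space and a metric space need not be normal*, Bull. Amer. Math. Soc. 69 (1963).

[OT] T. Orenshtein, B. Tsaban, *Linear $\sigma$-additivity and some applications*, Trans. Amer. Math. Soc. 363 (2011).

[Tk] V. V. Tkachuk, *Exponential domination in function spaces*, Comment. Math. Univ. Carolin. 61 (2020), 397–408.

[To] S. Todorcevic, *Walks on Ordinals and Their Characteristics*, Birkhäuser, 2007.

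[U] T. Usuba, *Large regular Lindelöf spaces with points $G_\delta$*, Fund. Math. 237 (2017).

[Z] H. X. Zhou, *On the small diagonals*, Topology Appl. 13 (1982).
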